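\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\def\Om{\Omega}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\Div{\textup{div}\,}
\def\supp{\textup{spt}\,}
\def\sgn{\textup{sgn}}

\begin{document}

\title{Lebesgue points of calibrations for one-homogeneous functionals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chambolle, Goldman and Novaga proved that a boundary point of a calibrated set lies in the reduced boundary if it is a Lebesgue point of the calibrating field, and that the converse holds in dimensions two and three. We obtain both statements from one integration by parts, with one explicit test function for each. The anisotropy need only be continuous in the space variable. An example shows that the converse fails in every higher dimension.
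\end{abstract}

\section{Introduction}

This note gives a short proof of the main result of Chambolle, Goldman and Novaga \cite{CGN} on the subdifferential of anisotropic total variations.

Let $\Om\subset\R^d$ be open, $d\ge2$, and let
\[
J(u):=\int_\Om F(x,Du),\qquad u\in BV(\Om),
\]
where $F(x,\cdot)$ is positively one-homogeneous, smooth and elliptic. The subgradients of $J$ at $u$ have the form $g=-\Div z\in L^d(\Om)$, where the bounded field $z$ \emph{calibrates} $u$. This means that $z(x)\cdot p\le F(x,p)$ for all $p$, and that $z\cdot Du=F(x,Du)$ in the weak sense of Anzellotti \cite{Anz}. If $E$ is a level set of $u$ with inner normal $\nu^E$, one therefore expects that
\begin{equation}\label{zeqnu}
z(\bar x)=\nabla_pF(\bar x,\nu^E(\bar x))
\end{equation}
for $\bar x\in\partial E$. The left-hand side makes sense at the Lebesgue points of $z$, and the right-hand side on the reduced boundary $\partial^*E$. By \cite[Theorems 3.7 and 3.10]{CGN}, the first condition on $\bar x$ implies the second, the two are equivalent for $d\le3$, and \eqref{zeqnu} holds when both are met.

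In \cite{CGN} the first implication is proved by the method of \cite{CGNplane}; a related result is due to Auer and Bangert \cite{AB}. One extracts a limit of the rescaled sets, identifies it through the stability of calibrations, derives the convergence of the energies from minimality and Hausdorff convergence, and applies Reshetnyak's continuity theorem. For the converse, one traps $\partial E$ in a thin strip and integrates by parts on a family of oblique cylinders. The fluxes through their sides lead to a nonlinear differential inequality, and a second step deals with the dependence of $F$ on $x$. Later, Leonardi and Saracco \cite{LS} proved a related almost everywhere trace theorem in the Euclidean plane, by reducing it to a Liouville property of divergence-free fields. They showed that this property fails for $d\ge4$, and left it undecided for $d=3$.

\smallskip

Here both implications (Theorems \ref{direct} and \ref{converse}) are read off a single identity, \eqref{scaled} below. One side of it measures the oscillation of $\nu^E$ and the other that of $z$. For the first implication we test it with the cone $(2-|y|)_+$. For the converse we test it with
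\[
\big(\phi(y')-|y_d|\big)_+\,,\qquad y=(y',y_d)\in\R^{d-1}\times\R,
\]
which bounds the mean square oscillation of $z$ by the Dirichlet integral of $\phi$. The dimension enters only in the last line, where this integral is made small. None of the steps listed in the previous paragraph is needed. We rely on four textbook facts about $BV$ functions, stated in Section \ref{secBV}, and on no result of \cite{CGN}.

Two ideas in the proof of the converse come from \cite{CGN}: integrating the divergence against a function that jumps across $\partial E$ and is affine in the normal direction, and using the quadratic inequality \eqref{quad}. The change is to let the size of the jump depend on $y'$, so that there are no lateral boundary terms. The reduction to a flat interface is in the spirit of \cite{LS}. The choice of $\phi$ is the classical logarithmic cutoff, familiar from Bernstein's theorem (see \cite[Chapter 1]{CM}).

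\section{Preliminaries}

\subsection{BV functions}\label{secBV}

Let $E$ have locally finite perimeter in $\Om$. As in \cite{CGN}, $\partial E$ is the set of points of $\Om$ at which $E$ has neither density $0$ nor density $1$. A point $x\in\supp|D\chi_E|$ belongs to $\partial^*E$ if
\[
\nu^E(x):=\lim_{\rho\to0}\frac{D\chi_E(B_\rho(x))}{|D\chi_E|(B_\rho(x))}
\]
exists and is a unit vector. One has $D\chi_E=\nu^E|D\chi_E|$. We write $B_\rho=B_\rho(0)$, and recall the following results from \cite{AFP}. In (c) and (d), $A$ is open, and $f:A\times\R^d\to[0,\infty)$ is continuous, and convex and positively one-homogeneous in the second variable. The symbol $f(x,Dv)$ denotes the measure $f(x,Dv/|Dv|)|Dv|$.

\begin{itemize}
\item[(a)] \emph{Sobolev and isoperimetric inequalities} \cite[Section 3.4]{AFP}. We have $BV_{loc}\subset L^{d/(d-1)}_{loc}$, and $\min\{|B\cap E|,|B\setminus E|\}^{1-1/d}\le C_d|D\chi_E|(B)$ for every ball $B\Subset\Om$.

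\item[(b)] \emph{De Giorgi's theorem} \cite[Theorem 3.59]{AFP}. If $x\in\partial^*E$, then $(E-x)/\rho$ converges in $L^1_{loc}$ to $\{y:y\cdot\nu^E(x)>0\}$ as $\rho\to0$. In particular $x\in\partial E$.

\item[(c)] \emph{Coarea formula} \cite[Theorem 3.40]{AFP}. If $v\in BV(A)$, then $Dv=\int_\R D\chi_{\{v>s\}}\,ds$ and $|Dv|=\int_\R|D\chi_{\{v>s\}}|\,ds$. Hence the normal to almost every level set is $Dv/|Dv|$, and $f(x,Dv)=\int_\R f(x,D\chi_{\{v>s\}})\,ds$.

\item[(d)] \emph{Lower semicontinuity} \cite[Theorem 2.38]{AFP}. If $v_n\to v$ in $L^1(A)$ and $|Dv_n|(A)$ is bounded, then $v\in BV(A)$ and $\int_Af(x,Dv)\le\liminf_n\int_Af(x,Dv_n)$.
\end{itemize}

\subsection{Anisotropies}

Throughout, $F:\Om\times\R^d\to[0,\infty)$ is continuous, and there are $c_0,\delta>0$ with the following properties. For every $x$, the function $F(x,\cdot)$ is positively one-homogeneous and $C^2$ away from the origin, $c_0|p|\le F(x,p)\le|p|/c_0$, and $p\mapsto F(x,p)-\delta|p|$ is convex. This includes the smooth elliptic anisotropies of \cite{CGN}. We do not assume that $F$ is even.

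If $|\bar\nu|=1$ and $\bar z=\nabla_pF(\bar x,\bar\nu)$, there is $K>0$ such that
\begin{equation}\label{twosided}
\delta(|p|-\bar\nu\cdot p)\ \le\ F(\bar x,p)-\bar z\cdot p\ \le\ K|p-\bar\nu|^2\qquad\forall p\in\R^d.
\end{equation}
The first inequality says that $F(\bar x,\cdot)-\delta|\cdot|$ lies above its tangent plane at $\bar\nu$. For the second, note that the middle term vanishes at $\bar\nu$ together with its gradient. Then use Taylor's formula for $|p-\bar\nu|\le1/2$, and linear growth elsewhere.

\subsection{Pairings and calibrations}

We fix a field $z\in L^\infty(\Om;\R^d)$ such that $g:=-\Div z\in L^d(\Om)$ and, for a.e.\ $x\in\Om$,
\begin{equation}\label{constraint}
z(x)\cdot p\le F(x,p)\qquad\forall p\in\R^d.
\end{equation}
In the notation of \cite{CGN}, \eqref{constraint} reads $F^*(x,z(x))=0$. We call $\bar x$ a Lebesgue point of $z$ if the mean of $|z-\bar z|$ over $B_\rho(\bar x)$ tends to $0$ with $\rho$ for some $\bar z\in\R^d$, and we then set $z(\bar x):=\bar z$.

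\begin{definition}
The field $z$ calibrates $v\in BV_{loc}(\Om)$ if
\begin{equation}\label{calib}
\int_\Om\psi\,F(x,Dv)=-\int_\Om v\,\Div(\psi z)\,dx\qquad\forall\psi\in C_c^\infty(\Om).
\end{equation}
It calibrates a set $E$ if it calibrates $\chi_E$.
\end{definition}

The right-hand side defines Anzellotti's pairing, so \eqref{calib} is the condition $[z,Dv]=F(x,Dv)$ of \cite{CGN}. It is enough to check it for $\psi\ge0$, and it extends by mollification to Lipschitz $\psi$ with compact support.

For every $v\in BV_{loc}(\Om)$ and $0\le\psi\in C_c^\infty(\Om)$ one has
\begin{equation}\label{sub}
\int_\Om\psi\,F(x,Dv)\ge-\int_\Om v\,\Div(\psi z)\,dx.
\end{equation}
Indeed, by \eqref{constraint} and the continuity of $F$, the mollified fields satisfy $z_\e(x)\cdot p\le F(x,p)+o(1)|p|$ uniformly on $\supp\psi$. Thus $-\int v\,\Div(\psi z_\e)=\int\psi z_\e\cdot Dv\le\int\psi F(x,Dv)+o(1)$, while $\Div(\psi z_\e)\to\Div(\psi z)$ in $L^d$.

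\section{Calibrations of anisotropic total variations}

\subsection{Calibrated sets}

The two results of this subsection are classical (see \cite[Section 3.1]{CGN}, and \cite{GM} for density estimates). We prove them so that the argument is complete.

\begin{proposition}\label{levels}
If $z$ calibrates $u$, then it calibrates $\{u>t\}$ and $\{u\ge t\}$ for every $t\in\R$.
\end{proposition}

\begin{proof}
Let $E_s:=\{u>s\}$ and $0\le\psi\in C_c^\infty(\Om)$. Write \eqref{sub} for $v=\chi_{E_s}$ and integrate in $s$. By (c), Fubini's theorem and $\int\Div(\psi z)=0$, the two sides become those of \eqref{calib} for $u$. Hence \eqref{sub} is an equality for $\chi_{E_s}$, for a.e.\ $s$.

Take an open set $A$ with $\supp\psi\subset A\Subset\Om$, and $0\le\tilde\psi\in C_c^\infty(\Om)$ equal to $1$ on $A$. Choose levels $s_n\ne t$ at which equality holds for both $\psi$ and $\tilde\psi$, with $s_n\downarrow t$ if $E=\{u>t\}$ and $s_n\uparrow t$ if $E=\{u\ge t\}$. Then $\chi_{E_{s_n}}\to\chi_E$ pointwise and $c_0|D\chi_{E_{s_n}}|(A)\le\|\Div(\tilde\psi z)\|_{L^1}$. By (d), $E$ has finite perimeter in $A$ and $\int\psi F(x,D\chi_E)\le-\int_E\Div(\psi z)$. The opposite inequality is \eqref{sub}.
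\end{proof}

From now on $E$ is any set calibrated by $z$, and $\mu:=|D\chi_E|$. Given $\bar z\in\R^d$, subtract $\int\psi\,\bar z\cdot\nu^E\,d\mu=-\int_E\bar z\cdot\nabla\psi$ from \eqref{calib}. For every Lipschitz $\psi$ with compact support in $\Om$ and every $a\in\R$, we get
\begin{equation}\label{identity}
\int_\Om\psi\,\big(F(x,\nu^E)-\bar z\cdot\nu^E\big)\,d\mu
=\int_\Om(\chi_E-a)\big((\bar z-z)\cdot\nabla\psi+g\psi\big)\,dx.
\end{equation}
The constant $a$ is free because the last factor is $\Div(\psi(\bar z-z))$, whose integral vanishes.

\begin{lemma}[Density estimate]\label{density}
If $\bar x\in\partial E$, there are $c,C>0$ such that $c\rho^{d-1}\le\mu(B_\rho(\bar x))\le C\rho^{d-1}$ for all small $\rho$.
\end{lemma}

\begin{proof}
Let $\bar x=0$ and $m(\rho):=\rho^{-d}\min\{|B_\rho\cap E|,|B_\rho\setminus E|\}$. Apply \eqref{identity} with $\bar z=0$, $\psi=(2-|x|/\rho)_+$, and $a\in\{0,1\}$ such that $\int_{B_{2\rho}}|\chi_E-a|=(2\rho)^dm(2\rho)$. Together with (a) and H\"older's inequality, this gives
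\[
C_d^{-1}m(\rho)^{1-\frac1d}\ \le\ \frac{\mu(B_\rho)}{\rho^{d-1}}\ \le\ C\,m(2\rho)^{1-\frac1d}\Big(m(2\rho)^{\frac1d}+\|g\|_{L^d(B_{2\rho})}\Big).
\]
Since $m$ is bounded, the upper bound follows. Moreover, there is $\e>0$ such that $m(\rho/2)\le m(\rho)/2$ whenever $\rho\le\e$ and $m(\rho)\le\e$. If such a $\rho$ existed, then $m(2^{-k}\rho)\to0$. As $r^dm(r)$ is nondecreasing, we would have $m(r)\to0$ for $r\to0$. The continuous function $r\mapsto|B_r\cap E|/|B_r|$ would then tend to $0$ or to $1$, contrary to $0\in\partial E$. So $m>\e$ on $(0,\e]$, which gives the lower bound.
\end{proof}

\subsection{Lebesgue points and the reduced boundary}

Place the origin at a point $\bar x\in\partial E$. For $\bar z\in\R^d$ let
\[
G(p):=F(0,p)-\bar z\cdot p,\qquad\eta_\rho(y):=\bar z-z(\rho y).
\]
Fix a Lipschitz function $\psi$ with compact support in $\R^d$. Apply \eqref{identity} to $\psi(\cdot/\rho)$ with $a=1/2$, and divide by $\rho^{d-1}$. As $\rho\to0$ we obtain
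\begin{equation}\label{scaled}
\frac1{\rho^{d-1}}\int\psi\Big(\frac x\rho\Big)\,G(\nu^E)\,d\mu
=\int\Big(\chi_E(\rho y)-\frac12\Big)\,\eta_\rho\cdot\nabla\psi\,dy+o(1).
\end{equation}
Indeed, replacing $F(x,\cdot)$ by $F(0,\cdot)$ costs $o(1)$, by the continuity of $F$ and the upper bound in Lemma \ref{density}. If $\supp\psi\subset B_R$, the term containing $g$ is at most $\|\psi\|_{L^{d/(d-1)}}\|g\|_{L^d(B_{R\rho})}=o(1)$.

\begin{theorem}\label{direct}
Let $z$ calibrate $E$; for instance, let $E=\{u>t\}$ or $E=\{u\ge t\}$ with $u$ calibrated by $z$. If $\bar x\in\partial E$ is a Lebesgue point of $z$, then $\bar x\in\partial^*E$ and \eqref{zeqnu} holds.
\end{theorem}

\begin{proof}
Let $\bar x=0$ and $\bar z:=z(0)$, so that $\eta_\rho\to0$ in $L^1_{loc}$. Averaging \eqref{constraint} over $B_\rho$ and letting $\rho\to0$ shows that $G\ge0$. Take $\psi=(2-|y|)_+$ in \eqref{scaled}. The right-hand side tends to $0$, so the lower bound in Lemma \ref{density} gives
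\[
\frac1{\mu(B_\rho)}\int_{B_\rho}G(\nu^E)\,d\mu\longrightarrow0.
\]
Hence the minimum of $G$ on the unit sphere is $0$. Let it be attained at $\bar\nu$. Since $G\ge0$ on $\R^d$, we have $\nabla G(\bar\nu)=0$, that is, $\bar z=\nabla_pF(0,\bar\nu)$. Now \eqref{twosided} gives $G(\nu^E)\ge\frac\delta2|\nu^E-\bar\nu|^2$, and so
\[
\left|\frac{D\chi_E(B_\rho)}{\mu(B_\rho)}-\bar\nu\right|^2\le\frac1{\mu(B_\rho)}\int_{B_\rho}|\nu^E-\bar\nu|^2\,d\mu\longrightarrow0.
\]
This means that $0\in\partial^*E$ and $\nu^E(0)=\bar\nu$.
\end{proof}

For the converse we read \eqref{scaled} in the other direction.

\begin{theorem}\label{converse}
Let $d\in\{2,3\}$ and let $E$ be as in Theorem \ref{direct}. Then every $\bar x\in\partial^*E$ is a Lebesgue point of $z$, and \eqref{zeqnu} holds.
\end{theorem}

\begin{proof}
Choose coordinates with $\bar x=0$ and $\nu^E(0)=e_d$, and let $\bar z:=\nabla_pF(0,e_d)$. By \eqref{twosided} we have $0\le G(p)\le K|p-e_d|^2$. The definition of $\partial^*E$ and Lemma \ref{density} then give
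\[
\int_{B_\rho}G(\nu^E)\,d\mu\le2K\big(\mu(B_\rho)-e_d\cdot D\chi_E(B_\rho)\big)=o(\rho^{d-1}).
\]
So the left-hand side of \eqref{scaled} tends to $0$. The fields $\eta_\rho$ are uniformly bounded, and $2\chi_E(\rho y)-1\to\sgn(y_d)$ in $L^1_{loc}$ by (b). Therefore
\begin{equation}\label{flat}
\int\sgn(y_d)\,\eta_\rho\cdot\nabla\psi\,dy\longrightarrow0
\end{equation}
for every Lipschitz $\psi$ with compact support.

Next, apply \eqref{constraint} at $x=\rho y$ with $p=e_d-\eta_\rho(y)/(2K)$. By the continuity of $F$ we find $-\eta_\rho\cdot p\le G(p)+o(1)\le|\eta_\rho|^2/(4K)+o(1)$, that is,
\begin{equation}\label{quad}
|\eta_\rho|^2\le4K\,\eta_\rho\cdot e_d+o(1)\qquad\text{a.e., uniformly on bounded sets.}
\end{equation}

Let $\phi:\R^{d-1}\to[0,1]$ be Lipschitz, compactly supported and equal to $1$ for $|y'|\le1$. The set $L:=\{y:|y_d|<\phi(y')\}$ is bounded and contains $B_1$. The function $\psi:=(\phi(y')-|y_d|)_+$ has gradient $(\nabla\phi,-\sgn(y_d))\chi_L$ almost everywhere. Thus \eqref{quad} and \eqref{flat} yield
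\[
\int_L|\eta_\rho|^2\,dy\le4K\int_L\eta_\rho\cdot e_d\,dy+o(1)\le4K\int_L|\eta_\rho|\,|\nabla\phi|\,dy+o(1).
\]
Since $4K|\eta_\rho||\nabla\phi|\le\frac12|\eta_\rho|^2+8K^2|\nabla\phi|^2$ and $L\subset\{|y_d|<1\}$, it follows that
\begin{equation}\label{capacity}
\limsup_{\rho\to0}\int_{B_1}|z(\rho y)-\bar z|^2\,dy\ \le\ 32K^2\int_{\R^{d-1}}|\nabla\phi|^2\,dy'.
\end{equation}
Finally, take $\phi=1-\log|y'|/\log R$ for $1\le|y'|\le R$, and $\phi=0$ for $|y'|\ge R$. For $d\in\{2,3\}$,
\[
\int_{\R^{d-1}}|\nabla\phi|^2\,dy'\le\frac{2\pi}{(\log R)^2}\int_1^Rs^{d-4}\,ds\le\frac{2\pi}{\log R}.
\]
Letting $R\to\infty$ in \eqref{capacity} shows that $0$ is a Lebesgue point of $z$, with value $\bar z$.
\end{proof}

\begin{remark}\rm
Theorem 3.10 of \cite{CGN} speaks of a minimizer of $E\mapsto\int F(x,D\chi_E)-\int_Eg$. This minimizer is understood to be calibrated by $z$, and the proof there uses that fact. Our hypothesis is thus the same. It covers every level set of $u$ by Proposition \ref{levels}.
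\end{remark}

\begin{remark}\rm
Let $\eta\in L^\infty(\R^3;\R^3)$ be divergence-free, vanish on $\{y_3<0\}$, and satisfy $\eta\cdot e_3\ge c|\eta|^2$ with $c>0$. Then $\eta$ and its dilations satisfy \eqref{flat} and \eqref{quad} with no error terms, so the last paragraph of the proof gives $\eta=0$. This is the quadratic rigidity property of \cite{LS} in dimension three.
\end{remark}

\subsection{A counterexample for $d\ge4$}

The example in \cite[Section 3.3]{CGN} shows that the exponent in the assumption $g\in L^d$ cannot be lowered. We show that the restriction on the dimension in Theorem \ref{converse} is also necessary, even for $F(x,p)=|p|$, $g=0$ and a flat boundary. The building block is a variant, supported in a slab, of the cylindrically symmetric fields of \cite[Section 4]{LS}.

Let $d\ge4$ and $W(y'):=y'/(1+|y'|^2)$ on $\R^{d-1}$. Then
\[
|W|^2\ \le\ \Div W=\frac{d-1+(d-3)|y'|^2}{(1+|y'|^2)^2}\ \le\ d.
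\]
Choose a nonzero $b\in C_c^\infty((1,2))$ with $4(b')^2+d\,b^2\le2$, and set
\[
\eta(y):=\big(-2b(y_d)b'(y_d)\,W(y'),\ b(y_d)^2\,\Div W(y')\big).
\]
This field is smooth and divergence-free. It satisfies $|\eta|^2\le(4(b')^2+d\,b^2)\,\eta\cdot e_d\le2\eta\cdot e_d$, so that $|e_d-\eta|\le1$. In $\Om=B_1$ let
\[
E:=\Om\cap\{x_d>0\},\qquad z(x):=e_d-\sum_{k\ge1}\eta(2^kx).
\]
The terms of the sum are supported in the disjoint slabs $\{2^{-k}<x_d<2^{1-k}\}$. Hence $|z|\le1$ and $\Div z=0$. The field $z-e_d$ is divergence-free and vanishes outside $E$, so $\int_E(z-e_d)\cdot\nabla\psi=0$ for all $\psi\in C_c^\infty(\Om)$. Since $e_d$ calibrates $E$, so does $z$.

As $z=e_d$ on $\{x_d<0\}$, the only possible Lebesgue value at the origin is $e_d$. But for every $k\ge1$,
\[
\int_{B_2}|z(2^{-k}y)-e_d|\,dy\ \ge\ \int_{B_2}|\eta|\,dy\ >\ 0.
\]
Thus the origin belongs to $\partial^*E$ and is not a Lebesgue point of $z$.

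\end{document}
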